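\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[rm]{titlesec}
\renewcommand{\baselinestretch}{1.2}

\newcommand{\iid}{{\it i.i.d.}}
\newcommand{\scrA}{{\mathscr A}}
\newcommand{\scrB}{{\mathscr B}}
\newcommand{\scrP}{{\mathscr P}}
\newcommand{\scrX}{{\mathscr X}}
\newcommand{\al}{\alpha}
\newcommand{\co}[1]{\mathrm{co}(#1)}
\newcommand{\E}{\mathrm{E}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\renewenvironment{proof}{\medskip\noindent{\bf proof}\;\;}{\hfill$\Box$\par}

\begin{document}

\title{Posterior odds and the Kleijn--Zhao\\ criterion for consistency}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kleijn and Zhao showed that a model subset $V$ loses its posterior mass
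if a Hellinger transform separates its convex hull from some subset $B$
of positive prior mass. Their proof constructs minimax tests. We prove
the theorem from one inequality: in conditional expectation, each
observation shrinks a power of the posterior odds of $V$ against $B$ by
a fixed factor. The argument needs no tests, no minimax theorem and no
separate bound for the denominator of the posterior. It covers
mis-specified models and densities with unequal supports, and it shows
that the integrability condition of the original theorem can be omitted.
The bound of Kleijn and Zhao for countable covers and a bound that is
uniform in the sample size follow directly.
\end{abstract}


\section{Introduction and main result}
\label{sec:intro}

A consistency proof for posterior distributions usually has two halves,
an upper bound for the numerator in Bayes's rule and a lower bound for
the denominator. The criterion of Kleijn and Zhao \cite{KZ} compares two
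model subsets with each other, and the prior enters it only through the
requirement that one of them has positive mass. The purpose of this paper
is to turn that feature into a short proof: a condition that does not
refer to the prior can be applied afresh to every posterior, one
observation at a time.

\subsection{Introduction}

Let $X_1,X_2,\ldots$ be \iid-$P_0$ and let $\scrP$ be a model whose
elements $P$ have densities $p$ relative to a $\sigma$-finite measure
$\mu$. A prior $\Pi$ on $\scrP$ has the posterior
\begin{equation}
  \label{eq:posterior}
  \Pi_n(A)=\Pi(A|X_1,\ldots,X_n)
  =\int_A\prod_{j=1}^n p(X_j)\,d\Pi(P)\biggm/
   \int_{\scrP}\prod_{j=1}^n p(X_j)\,d\Pi(P),
\end{equation}
and we put $\Pi_0=\Pi$. Schwartz \cite{Schwartz} controls the numerator
with tests, and the denominator with prior mass in Kullback-Leibler
neighbourhoods of $P_0$. Walker \cite{Walker} replaces the tests by a
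recursion: each observation multiplies the numerator by the predictive
density of the posterior restricted to $A$. The same conditioning
underlies the factorization of Hellinger affinities over convex hulls of
product measures \cite{LeCam}; see also \cite{CR}. The version closest to
our subject is the following (theorem~1 of \cite{RSM}, quoted for
comparison only).

\begin{theorem}
\label{thm:RSM}
(Ramamoorthi, Sriram and Martin (2015))\\
Suppose that $P^*$ is the unique Kullback-Leibler projection of $P_0$ on
$\scrP$, that $\int(p_0/p^*)\,d\mu<\infty$ and that $P_0(p/p^*)<\infty$
for all $P\in\scrP$. Suppose also that
$\Pi(P:P_0\log(p^*/p)<\epsilon)>0$ for all $\epsilon>0$. If a set $W$ of
mixtures of model distributions is closed under arbitrary mixing and
$\sup_{P\in W}P_0(p/p^*)^\al<1$ for some $0<\al<1$, then $\Pi_n(W)\to0$
almost surely.
\end{theorem}

Its proof is free of tests, but it still has two halves, and the half
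that concerns the denominator rests on the Kullback-Leibler condition.
Kleijn and Zhao dispense with that condition, which no prior can satisfy
throughout certain models with unknown support. To do so they return to
tests, now weighted by the prior predictive distribution. Their proof
(lemmata~2.4--2.6 of \cite{KZ}) uses a minimax theorem and a
factorization lemma, both taken from \cite{KvdV}.

\subsection{Main result}

Write $P_n^\Pi=\int P^n\,d\Pi(P)$ for the prior predictive distribution
and $\co{V}$ for the set of \emph{finite} convex combinations of elements
of $V$. As in \cite{KZ}, let
\[
  \pi_{P_0}(W,B;\al)=\sup_{P\in W}\,\sup_{Q\in B}\,
    P_0\Bigl(\frac pq\Bigr)^{\al},
  \qquad
  \pi_{P_0}(W,B)=\inf_{0\le\al\le1}\pi_{P_0}(W,B;\al).
\]
The distribution $P_0$ may lie outside the model.

\begin{theorem}
\label{thm:main}
Let $X_1,X_2,\ldots$ be \iid-$P_0$, with $P_0^n\ll P_n^\Pi$ for every
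$n\ge1$. Let $V_1,\ldots,V_N$ and $B_1,\ldots,B_N$ be measurable subsets
of $\scrP$ that satisfy
\begin{equation}
  \label{eq:criterion}
  \Pi(B_i)>0,\qquad \pi_{P_0}\bigl(\co{V_i},B_i\bigr)<1,
  \qquad(1\le i\le N).
\end{equation}
Then $\Pi(V|X_1,\ldots,X_n)\to0$, $P_0$-almost-surely, for every
measurable $V\subset V_1\cup\cdots\cup V_N$.
\end{theorem}

This is the main theorem of Kleijn and Zhao (theorem~1.6 of \cite{KZ}),
except that they also require
\begin{equation}
  \label{eq:integrable}
  \sup_{Q\in B_i}P_0(p/q)<\infty,\qquad(P\in V_i,\ 1\le i\le N).
\end{equation}

We prove theorem~\ref{thm:main} by following a power of the posterior
odds $\Pi_n(V_i)/\Pi_n(B_i)$. The ingredients have precedents. The
recursion is Walker's (identity~(2) and the proof of theorem~4 in
\cite{Walker}). Frick, Iijima and Ishii \cite{FII} use a power of the
posterior odds of two single parameter values as a supermartingale, in
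models of mis-specified learning. The comparison with a set $B$ through
Jensen's inequality is from \cite{KZ}, and approximating a mixture by an
empirical average is a standard device. What we add is the observation
that the recursion, run for both sets at once, proves the whole theorem.

Section~\ref{sec:cons} states the two lemmata that make up the proof.
Section~\ref{sec:var} gives two by-products, and section~\ref{sec:disc}
compares the argument with earlier ones. All proofs are in the appendix.

\subsection*{A note on vanishing densities}

We use $0^{-1}=\infty$ and $0\cdot\infty=0$, so that $0/0=0$, and we put
$t^0=1_{\{t>0\}}$ for $t\in[0,\infty]$. In particular
$P_0(p/q)^0=P_0(p>0)$, as in \cite{KZ}. Under (\ref{eq:integrable}) the
event $\{p>0,\,q=0\}$ is $P_0$-null for $P\in\co{V_i}$ and $Q\in B_i$, so
condition (\ref{eq:criterion}) then has the meaning it has there. For
every $\al\in[0,1]$ and $a,a',b,b'\in[0,\infty)$,
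\begin{equation}
  \label{eq:mult}
  \Bigl(\frac{aa'}{bb'}\Bigr)^\al
  =\Bigl(\frac ab\Bigr)^\al\Bigl(\frac{a'}{b'}\Bigr)^\al .
\end{equation}
Moreover $(a/b)^\al$ is lower semi-continuous in $a$ (it is zero at $a=0$
and continuous elsewhere) and convex in $b$ (it is a constant or a
positive multiple of $b^{-\al}$). Hence the case $\al=0$, which
\cite{KZ} uses for support boundaries, needs no separate treatment.


\section{Posterior consistency}
\label{sec:cons}

The sample space $(\scrX,\scrA)$ and the model $(\scrP,\scrB)$ are
arbitrary measurable spaces. As formula (\ref{eq:posterior}) presupposes,
the densities are jointly measurable in $(P,x)$; we take them to be
finite. From here on we assume that $P_0^n\ll P_n^\Pi$ for all $n\geq1$.
The denominator in (\ref{eq:posterior}) is the $\mu^n$-density of
$P_n^\Pi$, so it lies in $(0,\infty)$ almost surely. The case $n=1$ also
gives $P_0\ll\mu$.

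For a probability measure $\nu$ on the model, let
$p_\nu(x)=\int p(x)\,d\nu(P)$. This is a $\mu$-probability density, and
therefore finite $P_0$-almost-everywhere.

\subsection{Outline of the proof of theorem~\ref{thm:main}}

The first lemma extends the bound in (\ref{eq:criterion}) to arbitrary
mixtures over both sets.

\begin{lemma}
\label{lem:mix}
Let $V,B\in\scrB$ and $\al\in[0,1]$. For all probability measures $\nu$
on $V$ and $\lambda$ on $B$,
\[
  P_0\Bigl(\frac{p_\nu}{p_\lambda}\Bigr)^\al
  \le\pi_{P_0}\bigl(\co V,B;\al\bigr).
\]
\end{lemma}

A new observation multiplies the posterior odds of $V$ against $B$ by
exactly such a ratio $p_\nu/p_\lambda$, where $\nu$ and $\lambda$ are the
current posterior conditioned on $V$ and on $B$. This gives the second
lemma.

\begin{lemma}
\label{lem:odds}
Let $V,B\in\scrB$ have positive prior mass, let $\al\in[0,1]$ and put
\[
  \rho=\pi_{P_0}\bigl(\co V,B;\al\bigr),\qquad
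  R_n=\Bigl(\frac{\Pi_n(V)}{\Pi_n(B)}\Bigr)^\al .
\]
Then, for all $n\ge0$,
\begin{equation}
  \label{eq:contract}
  \E\bigl(R_{n+1}\bigm|X_1,\ldots,X_n\bigr)\le\rho\,R_n
\end{equation}
almost surely, and consequently
\begin{equation}
  \label{eq:bound}
  \E\,\Pi_n(V)\le\Bigl(\frac{\Pi(V)}{\Pi(B)}\Bigr)^\al\rho^n .
\end{equation}
\end{lemma}

When $\rho<1$ the bound (\ref{eq:bound}) is summable in $n$, and
theorem~\ref{thm:main} follows.


\section{Variations on the main theorem}
\label{sec:var}

Inequality (\ref{eq:bound}) retains the prior mass of $V$, so it can be
summed over infinitely many sets. The result is theorem~4.3 of \cite{KZ},
from which the variations on Walker's theorem in that paper are derived,
again without (\ref{eq:integrable}).

\begin{corollary}
\label{cor:countable}
Let $V$, $V_i$ and $B_i$, $(i\ge1)$, be measurable, with
$V\subset\bigcup_iV_i$ and $\Pi(B_i)>0$ for all $i$. Then, for all
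$n\geq1$,
\[
  \E\,\Pi_n(V)\le\sum_{i\ge1}\,\inf_{0\le\al\le1}
  \Bigl(\frac{\Pi(V_i)}{\Pi(B_i)}\Bigr)^\al
  \pi_{P_0}\bigl(\co{V_i},B_i;\al\bigr)^n .
\]
\end{corollary}

Inequality (\ref{eq:contract}) also controls all sample sizes at once.

\begin{corollary}
\label{cor:uniform}
In lemma~\ref{lem:odds}, suppose that $\al>0$ and $0<\rho<1$. For every
$0<\delta<1$, with probability at least $1-\delta$,
\[
  \Pi_n(V)\le\frac{\Pi(V)}{\Pi(B)}\Bigl(\frac{\rho^n}{\delta}\Bigr)^{1/\al}
  \quad\text{for all $n\ge0$.}
\]
\end{corollary}

Condition (\ref{eq:integrable}) does not follow from the other hypotheses,
even in a model with two elements.

\begin{example}
Let $P_0$, $P$ and $Q$ be exponential distributions with rates $1$, $1/8$
and $2$. Take $\scrP=\{P,Q\}$, $V_1=\{P\}$, $B_1=\{Q\}$ and a prior that
charges both points. Since $(p/q)(x)=e^{15x/8}/16$, we have
$P_0(p/q)=\infty$ and $P_0(p/q)^{1/4}=16/17$. So
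theorem~\ref{thm:main} applies, although (\ref{eq:integrable}) fails.
\end{example}


\section{Conclusions and discussion}
\label{sec:disc}

The proof in \cite{KZ} reduces consistency to testing, obtains a test
from the minimax theorem, bounds its errors by a Hellinger transform over
the convex hull of $\{P^n:P\in V\}$, and factorizes that transform. Here
the first three steps are absent and the factorization becomes one
application of Bayes's rule. Condition (\ref{eq:integrable}) disappears
with the tests: its role in \cite{KZ} is to make the measures in the
minimax problem finite.

The argument also has fewer steps than the test-free proof of
theorem~\ref{thm:RSM}. That proof combines an induction for the numerator
with an almost-sure lower bound for the denominator, and then matches the
two exponential rates through Markov's inequality and the Borel-Cantelli
lemma. Of these steps only the induction remains, because the normalizing
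constant cancels from the odds. The limit taken in the proof of
lemma~\ref{lem:mix} is needed only because (\ref{eq:criterion}) concerns
finite mixtures. If convex sets are taken to be closed under all mixtures,
as in \cite{RSM}, the lemma is just Jensen's inequality. The hypotheses of
theorems~\ref{thm:RSM} and~\ref{thm:main} differ, and we do not claim that
either theorem contains the other.


\appendix
\section{Proofs}

Every integrand below is non-negative, so the order of integration may be
changed freely.

\subsection{Proofs for section~\ref{sec:cons}}

\begin{proof}{\it (Lemma~\ref{lem:mix})}\\
Draw $X\sim P_0$, $Q\sim\lambda$ and $P_1,P_2,\ldots\sim\nu$, all
independently, and put $\bar p_m=(p_1+\cdots+p_m)/m$. Given $X$, the
variable $q(X)$ has mean $p_\lambda(X)$, and $\bar p_m(X)\to p_\nu(X)$
almost surely by the strong law of large numbers. Jensen's inequality in
the denominator and Fatou's lemma in the numerator give
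\[
  \E\Bigl(\frac{p_\nu(X)}{p_\lambda(X)}\Bigr)^\al
  \le\E\Bigl(\frac{p_\nu(X)}{q(X)}\Bigr)^\al
  \le\liminf_{m\to\infty}\,\E\Bigl(\frac{\bar p_m(X)}{q(X)}\Bigr)^\al .
\]
On the right, integrate over $X$ first. Since $Q\in B$ and $\bar p_m$ is
the density of an element of $\co V$, the result is at most
$\pi_{P_0}(\co V,B;\al)$.
\end{proof}

\begin{proof}{\it (Lemma~\ref{lem:odds})}\\
Given $X_1,\ldots,X_n$, let $\nu=\Pi_n(\,\cdot\,|V)$ and
$\lambda=\Pi_n(\,\cdot\,|B)$. (If either set has posterior mass zero,
condition the prior on that set instead; the next display holds all the
same.) By (\ref{eq:posterior}), almost surely,
\[
  \Pi_{n+1}(V)=c\,\Pi_n(V)\,p_\nu(X_{n+1}),\qquad
  \Pi_{n+1}(B)=c\,\Pi_n(B)\,p_\lambda(X_{n+1}),
\]
where $c\in(0,\infty)$ is the ratio of the $n$-th denominator to the next
one. So, by (\ref{eq:mult}),
\[
  R_{n+1}=R_n\Bigl(\frac{p_\nu(X_{n+1})}{p_\lambda(X_{n+1})}\Bigr)^\al .
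\]
Integrating over $X_{n+1}$, which is independent of $X_1,\ldots,X_n$, we
obtain (\ref{eq:contract}) from lemma~\ref{lem:mix}. Hence
$\E R_n\le R_0\,\rho^n$. This implies (\ref{eq:bound}), because
probabilities are at most one and so $\Pi_n(V)\le\Pi_n(V)^\al\le R_n$.
\end{proof}

\begin{proof}{\it (Theorem~\ref{thm:main})}\\
As $\Pi_n(V)\le\sum_{i=1}^N\Pi_n(V_i)$, it is enough to treat one $V_i$.
If $\Pi(V_i)=0$, then $\Pi_n(V_i)=0$ for all $n$. Otherwise choose $\al$
with $\pi_{P_0}(\co{V_i},B_i;\al)<1$. By (\ref{eq:bound}) the series
$\sum_n\Pi_n(V_i)$ has finite expectation. It therefore converges almost
surely, and its terms tend to zero.
\end{proof}

\subsection{Proofs for section~\ref{sec:var}}

\begin{proof}{\it (Corollary~\ref{cor:countable})}\\
We have $\E\,\Pi_n(V)\le\sum_i\E\,\Pi_n(V_i)$. Terms with $\Pi(V_i)=0$
vanish, and each of the others obeys (\ref{eq:bound}) for every
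$\al\in[0,1]$.
\end{proof}

\begin{proof}{\it (Corollary~\ref{cor:uniform})}\\
By (\ref{eq:contract}), $M_n=\rho^{-n}R_n/R_0$ is a non-negative
supermartingale with $M_0=1$. Ville's inequality \cite{Ville} states that
such a process exceeds $1/\delta$ at some time with probability at most
$\delta$. Outside that event,
$\Pi_n(V)\le R_n^{1/\al}\le(R_0\,\rho^n/\delta)^{1/\al}$ for all $n$.
\end{proof}


\end{document}
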